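\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\rL}{\mathord{\text{\rm L}}}
\newcommand{\rE}{\mathord{\text{\rm E}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[A short proof of Gamma stability in free products]{A short proof of Gamma stability in \\ free product von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

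\begin{abstract}
Houdayer and Ueda proved that a subalgebra $Q$ of an arbitrary free product $M = M_1 \ast M_2$ is contained in $M_1$ as soon as $Q \cap M_1$ and $Q' \cap M^\omega$ are diffuse, provided that $Q$ and $Q \cap M_1$ are with expectation and $Q$ has separable predual. We give a short and elementary proof of this theorem, which also removes the separability assumption. The argument is the same for all types and does not distinguish between amenable and nonamenable subalgebras. It uses neither deformation/rigidity theory, nor continuous cores, nor the classification of amenable factors.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Popa proved in \cite{Po83} that the subalgebra of a free group factor generated by one of the free generators is maximal amenable. His proof is an analysis of the sequences that asymptotically commute with this subalgebra. Houdayer \cite{Ho14} carried the method over to a large class of free products, and Houdayer and Ueda \cite{HU15} then obtained a {\em Gamma stability} theorem valid in every free product of $\sigma$-finite von Neumann algebras. The purpose of this paper is to give a short proof of their theorem.

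A von Neumann subalgebra is said to be {\em with expectation} when it is the range of a faithful normal conditional expectation. Throughout, $\omega$ is a nonprincipal ultrafilter on $\N$ and $M^\omega$ is the Ocneanu ultrapower of $M$. The following statement is \cite[Theorem A]{HU15}, except that $Q$ need not have separable predual.

\begin{letterthm}\label{thmA}
Let $(M, \varphi) = (M_1, \varphi_1) \ast (M_2, \varphi_2)$ be a free product of $\sigma$-finite von Neumann algebras with respect to faithful normal states. Let $Q \subset M$ be a von Neumann subalgebra such that $Q$ and $Q \cap M_1$ are with expectation. If $Q \cap M_1$ and $Q' \cap M^\omega$ are diffuse, then $Q \subset M_1$.
\end{letterthm}

Theorem \ref{theorem-general} below describes what happens when $Q' \cap M^\omega$ is not assumed to be diffuse. The criterion behind Theorem \ref{thmA} also has \cite[Corollary B]{HU15} as a corollary. Here amenable means injective.

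\begin{lettercor}\label{corB}
Let $M$ be as in Theorem \ref{thmA} and let $Q \subset M$ be an amenable von Neumann subalgebra such that $Q$ and $Q \cap M_1$ are with expectation. If $Q \cap M_1$ is diffuse, then $Q \subset M_1$.
\end{lettercor}

The proof of Theorem \ref{thmA} in \cite{HU15} reduces to the case where $Q$ is a factor and then divides in two. For amenable $Q$, it combines an asymptotic orthogonality property with intertwining techniques and the classification of amenable factors, and treats types ${\rm II_1}$, ${\rm II_\infty}$ and ${\rm III}$ in turn. For nonamenable $Q$, it runs a deformation/rigidity argument in the ultrapower of the continuous core.

Corollary \ref{corB} has since received short proofs. Building on the method of central states of Boutonnet--Carderi \cite{BC14}, Ozawa \cite{Oz15} gave one in the tracial case, and Boutonnet--Houdayer \cite{BH16} gave one that covers all amalgamated free products. For Theorem \ref{thmA}, the later approaches that we know of all require a trace. Hayes--Jekel--Nelson--Sinclair \cite{HJNS19} use random matrices and $1$-bounded entropy, for Connes embeddable algebras. Ding--Kunnawalkam Elayavalli \cite[Corollary 1.3]{DKE22} use proper proximality and relative biexactness, for von Neumann algebras of exact groups. Houdayer--Ioana \cite[Theorem E]{HI23} treat tracial amalgamated free products by means of an asymptotic freeness theorem, which rests on the $\rL^p$-estimates of Mei--Ricard \cite{MR16}.

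Let us outline our proof. Denote by $\rE : M \to M_1$ and $\rE_\omega : M^\omega \to M$ the canonical conditional expectations, and by $p$ the projection of $\rL^2(M)$ onto the span of the reduced words whose first letter is in $M_2$.

{\bf Weakly null central sequences.} Let $x = (x_n)^\omega \in Q' \cap M^\omega$ satisfy $\rE_\omega(x) = 0$. The map $\Psi(T) = \lim_{n \to \omega} x_n^* T x_n$ on $\B(\rL^2(M))$ is $Q$-bimodular and vanishes on the compact operators. As $p$ commutes with the right actions of $M_1$ and $M_2$ modulo finite rank operators, $\Psi(apa^*)$ belongs to $M$ for every $a \in M_1$. Cutting by small projections of $Q \cap M_1$ shows that $\Psi(apa^*) = 0$. It follows that $\Psi$ vanishes on $M \ominus M_1$, and then that $(y - \rE(y))x = 0$ for every $y \in Q$.

{\bf Constant central sequences.} The same cutting argument shows that the relative commutant of a diffuse subalgebra of $M_1$ with expectation lies in $M_1$. This takes care of the diffuse part of $Q' \cap M$. On the atomic part of $Q' \cap M$, the diffuseness of $Q' \cap M^\omega$ provides enough elements $x$ as above.

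The closest earlier argument is that of Boutonnet--Houdayer \cite{BH16}. The projection $p$, and the passage from the vanishing of $\Psi(apa^*)$ to the vanishing of $\Psi$ on $M \ominus M_1$, come from their paper, where $\Psi$ is a conditional expectation onto $Q$ given by amenability. Our proof of Corollary \ref{corB} is essentially theirs. The idea of testing central sequences against operators that commute with the right action modulo compacts comes from Ozawa's small-at-infinity boundary \cite[Chapter 15]{BO08} and from the theory of proper proximality \cite{BIP18, DKEP22}. What we add is the observation that a single weakly null central sequence can play the role of amenability in the argument of \cite{BH16}, together with the elementary Lemma \ref{lemma-diffuse}, which replaces the intertwining criterion \cite[Theorem 2]{BH16}. We never need unitaries in the centralizer of a state, and this is why type ${\rm III}$ causes no extra work.

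Beyond the basic properties of free products and ultrapowers recalled in Section \ref{preliminaries}, the proof of Theorem \ref{thmA} quotes only Takesaki's theorem on conditional expectations.

\tableofcontents

\section{Preliminaries}\label{preliminaries}

Subalgebras are unital unless their unit is displayed, as in $D \subset 1_D M 1_D$. In that case, ``with expectation'' refers to a conditional expectation defined on $1_D M 1_D$. We write $\cZ(M)$ for the center of $M$ and $e^\perp = 1 - e$ for a projection $e$.

\subsection*{Background on von Neumann algebras}

A von Neumann algebra is {\em diffuse} if it has no minimal projection and {\em atomic} if the supremum of its minimal projections is $1$. This supremum is always central, so every von Neumann algebra is the direct sum of a diffuse part and an atomic part.

Let $\psi$ be a faithful normal state on $M$. Takesaki's theorem \cite[Theorem IX.4.2]{Ta03} says that a von Neumann subalgebra of $M$ is the range of a $\psi$-preserving faithful normal conditional expectation if and only if it is globally invariant under the modular group $\sigma^\psi$. If $Q \subset M$ is with expectation $\rE_Q$ and we choose $\psi$ with $\psi = \psi \circ \rE_Q$, then $\sigma^\psi$ preserves $Q$ and hence $Q' \cap M$. Therefore
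\begin{equation}\label{equation-takesaki}
Q \subset M \text{ with expectation} \quad \Longrightarrow \quad Q' \cap M \subset M \text{ with expectation}.
\end{equation}

\subsection*{Free product von Neumann algebras}

We recall Voiculescu's construction (see \cite[Sections 1.5 and 1.6]{VDN92}). For $i \in \{1, 2\}$, represent $M_i$ on the GNS space $\cH_i$ of $\varphi_i$, with cyclic vector $\xi_i$. Put $M_i^\circ = \ker(\varphi_i)$, $\cH_i^\circ = \cH_i \ominus \C \xi_i$ and
$$\cH = \C \xi \oplus \bigoplus_{n \geq 1} \ \bigoplus_{i_1 \neq \cdots \neq i_n} \cH_{i_1}^\circ \otimes \cdots \otimes \cH_{i_n}^\circ.$$
Let $\mathcal L_i$ (resp.\ $\mathcal R_i$) be the sum of $\C\xi$ and of the summands with $i_1 \neq i$ (resp.\ $i_n \neq i$). Deleting the vacuum vectors from tensors gives identifications
$$\cH = \cH_i \otimes \mathcal L_i = \mathcal R_i \otimes \cH_i.$$
Through the first one, $a \in M_i$ acts on $\cH$ as $a \otimes 1$. Through the second one, $b \in M_i' \subset \B(\cH_i)$ acts as $\rho_i(b) = 1 \otimes b$. The free product $M \subset \B(\cH)$ is generated by $M_1$ and $M_2$, and $\varphi = \langle \, \cdot \, \xi, \xi \rangle$. The vector $\xi$ is cyclic and separating for $M$, and
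\begin{equation}\label{equation-commutant}
M = \big(\rho_1(M_1') \cup \rho_2(M_2')\big)'.
\end{equation}

We regard $\cH_1 = \C \xi \oplus \cH_1^\circ$ as a subspace of $\cH$. Let $\cK \subset \cH$ be the sum of the summands with $i_1 = 2$, and let $p$ be the orthogonal projection onto $\cK$. Let $\cW \subset M$ be the set of reduced words in $M_2^\circ M_1^\circ \cdots M_1^\circ M_2^\circ$, including the words of length one in $M_2^\circ$.

\begin{lem}\label{lemma-projection}
The following assertions hold.
\begin{enumerate}
\item The set $M_1 \cK$ is total in $\cH \ominus \cH_1$. Moreover, $\|r a p a^* r\| \leq \varphi(a^* r a)$ for every $a \in M_1$ and every projection $r \in M_1$.
\item For every $w \in \cW$, we have $p^\perp w p^\perp = 0$.
\item The commutator $[p, b]$ is zero for $b \in \rho_1(M_1')$ and has finite rank for $b \in \rho_2(M_2')$.
\end{enumerate}
\end{lem}

\begin{proof}
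(1) We have $\cH \ominus \cH_1 = \cH_1 \otimes \cK$, where $M_1$ acts on the first leg and $\cK$ corresponds to $\xi_1 \otimes \cK$. This gives the first assertion, as well as $pcp = \varphi(c) p$ for $c \in M_1$. Hence $\|rapa^*r\| = \|pa^*rap\| \leq \varphi(a^*ra)$.

(2) The space $\cK^\perp$ is spanned by $\xi$ and the tensors that begin in $\cH_1^\circ$. On such a vector, $w$ acts by adding its letters on the left. So $w \cK^\perp \subset \cK$.

(3) The subspace $\cK$ has the form $\mathcal X \otimes \cH_1$ with $\mathcal X \subset \mathcal R_1$, so $p$ commutes with $\rho_1(M_1')$. The subspace $\C \xi \oplus \cK$ has the form $\mathcal Y \otimes \cH_2$ with $\mathcal Y \subset \mathcal R_2$, so a rank one perturbation of $p$ commutes with $\rho_2(M_2')$.
\end{proof}

The von Neumann algebra $N = \rho_1(M_1')' \subset \B(\cH)$ contains $M$ and $p$. The subspace $\cH_1$ reduces $M_1$ and $\rho_1(M_1')$, which act on it as $M_1$ and $M_1'$. Thus compression to $\cH_1$ defines a normal conditional expectation
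$$\rE : N \to M_1, \qquad \varphi(\rE(T)) = \langle T \xi, \xi \rangle.$$
Its restriction to $M$ is faithful, so a subalgebra of $M_1$ is with expectation in $M_1$ if and only if it is with expectation in $M$. We put $M \ominus M_1 = M \cap \ker(\rE)$, which is a self-adjoint $M_1$-bimodule, and
$$y_0 = y - \rE(y) \in M \ominus M_1 \quad \text{for } y \in M.$$
By Lemma \ref{lemma-projection} (2), $\rE$ vanishes on $\cW$. Since $M_1 + \mathrm{span}(M_1 \cW M_1)$ is the $\ast$-algebra generated by $M_1$ and $M_2$, and since $y \mapsto y_0$ is $\sigma$-weakly continuous, the span of $M_1 \cW M_1$ is $\sigma$-weakly dense in $M \ominus M_1$.

\subsection*{Ultraproduct von Neumann algebras}

Let $\mathcal I_\omega \subset \ell^\infty(\N, M)$ consist of the sequences that tend to $0$ $\ast$-strongly along $\omega$. The ultrapower $M^\omega$ is the quotient by $\mathcal I_\omega$ of the algebra of bounded sequences that multiply $\mathcal I_\omega$ into itself on both sides. The class of $(x_n)_n$ is written $(x_n)^\omega$. We only use the following standard facts (see \cite[Section 5.1]{Oc85} and \cite{AH12}): $M^\omega$ is a von Neumann algebra, the constant sequences form a von Neumann subalgebra $M \subset M^\omega$, and
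$$\rE_\omega : M^\omega \to M : (x_n)^\omega \mapsto \sigma\text{-weak} \lim_{n \to \omega} x_n$$
is a faithful normal conditional expectation.

\section{An absorption criterion}\label{section-criterion}

From now on, we keep the notation of Section \ref{preliminaries}. Both results of this section rely on the following observation.

\begin{lem}\label{lemma-diffuse}
Let $D \subset 1_D M 1_D$ be a diffuse von Neumann subalgebra with expectation, $h \in 1_D M 1_D$ a positive element and $\psi$ a positive linear functional on $M$. If $\|r h r\| \leq \psi(r)$ for every projection $r \in D$, then $h = 0$.
\end{lem}

\begin{proof}
Let $\rE_D : 1_D M 1_D \to D$ be a faithful conditional expectation. If $h \neq 0$, there are $\delta > 0$ and a nonzero spectral projection $q \in D$ of $\rE_D(h)$ such that $\rE_D(h) \geq \delta q$. Every nonzero projection of $D$ is the sum of two nonzero projections of $D$, one of which carries at most half of its $\psi$-mass. So there is a nonzero projection $r \in D$ with $r \leq q$ and $\psi(r) < \delta$. Then
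$$\delta \leq \|r \rE_D(h) r\| = \|\rE_D(rhr)\| \leq \|rhr\| \leq \psi(r) < \delta,$$
which is absurd.
\end{proof}

The first consequence is a known fact on relative commutants (see \cite[Corollary 3.2]{Ue10} and \cite[Proposition 2.7]{HU15}), for which we obtain a direct proof.

\begin{prop}\label{proposition-commutant}
Let $D \subset 1_D M_1 1_D$ be a diffuse von Neumann subalgebra with expectation. Then $D' \cap 1_D M 1_D \subset M_1$.
\end{prop}

\begin{proof}
Let $x \in D' \cap 1_D M 1_D$ with $\|x\| \leq 1$, and let $a \in M_1$. Put $h = \rE(x^* a p a^* x) \in 1_D M_1 1_D$. For every projection $r \in D$, Lemma \ref{lemma-projection} (1) gives
$$\|rhr\| = \|\rE(x^* \, r a p a^* r \, x)\| \leq \varphi(a^* r a).$$
By Lemma \ref{lemma-diffuse}, $h = 0$, and so $\|p a^* x \xi\|^2 = \varphi(h) = 0$. Thus $x\xi$ is orthogonal to $M_1 \cK$, that is, $x \xi \in \cH_1$. Hence $x \xi = \rE(x) \xi$ and $x = \rE(x) \in M_1$.
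\end{proof}

The second consequence is our absorption criterion. The middle part of its proof follows \cite{BH16}.

\begin{prop}\label{proposition-criterion}
Let $Q \subset M$ be a von Neumann subalgebra that contains a diffuse von Neumann subalgebra $A \subset M_1$ with expectation. Let $\Psi : \B(\cH) \to \B(\cH)$ be a positive $Q$-bimodular linear map such that $\Psi|_M$ is normal and $\Psi(apa^*) \in M$ for all $a \in M_1$. Then $\Psi(y_0^* y_0) = 0$ for all $y \in Q$.
\end{prop}

\begin{proof}
Let $a \in M_1$. For every projection $r \in A$, Lemma \ref{lemma-projection} (1) gives
$$\|r \Psi(apa^*) r\| = \|\Psi(rapa^*r)\| \leq \|\Psi\| \, \varphi(a^* r a).$$
Hence $\Psi(apa^*) = 0$ by Lemma \ref{lemma-diffuse}.

The Cauchy--Schwarz inequality for the positive functionals $\langle \Psi(\, \cdot \,) \eta, \eta \rangle$, $\eta \in \cH$, now yields $\Psi(apT) = \Psi(Tpa) = 0$ for all $a \in M_1$ and $T \in \B(\cH)$. For $w \in \cW$ we have $w = pw + p^\perp w p$ by Lemma \ref{lemma-projection} (2). So for all $a, b \in M_1$,
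$$\Psi(awb) = \Psi(ap \cdot wb) + \Psi(ap^\perp w \cdot pb) = 0.$$
As $\Psi|_M$ is normal, $\Psi$ vanishes on $M \ominus M_1$.

Finally, let $y \in Q$. Both $y_0^*$ and $y_0^* \rE(y)$ lie in $M \ominus M_1$, whence
\[\Psi(y_0^* y_0) = \Psi(y_0^*) \, y - \Psi(y_0^* \rE(y)) = 0. \qedhere\]
\end{proof}

\section{Proofs of Theorem \ref{thmA} and Corollary \ref{corB}}\label{proofs-main-results}

\subsection*{Weakly null central sequences}

We first check that every weakly null central sequence gives a map to which the criterion applies.

\begin{lem}\label{lemma-central}
Let $Q$ be as in Proposition \ref{proposition-criterion}, and let $x \in Q' \cap M^\omega$ satisfy $\rE_\omega(x) = 0$. Then $y_0 x = 0$ for all $y \in Q$.
\end{lem}

\begin{proof}
Write $x = (x_n)^\omega$ and define a positive map
$$\Psi : \B(\cH) \to \B(\cH) : T \mapsto \sigma\text{-weak} \lim_{n \to \omega} x_n^* T x_n.$$
It is $M'$-bimodular because $x_n \in M$. It is $Q$-bimodular because $[x_n, y] \to 0$ $\ast$-strongly along $\omega$ for every $y \in Q$. Its restriction to $M$ is the normal map $m \mapsto \rE_\omega(x^* m x)$. It vanishes on finite rank operators because $x_n \to 0$ weakly along $\omega$.

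For $a \in M_1$ and $b \in \rho_1(M_1') \cup \rho_2(M_2') \subset M'$, Lemma \ref{lemma-projection} (3) therefore gives
$$[\Psi(apa^*), b] = \Psi(a [p, b] a^*) = 0.$$
So $\Psi(apa^*) \in M$ by \eqref{equation-commutant}. Proposition \ref{proposition-criterion} shows that $\rE_\omega(x^* y_0^* y_0 x) = 0$ for all $y \in Q$, and $\rE_\omega$ is faithful.
\end{proof}

\subsection*{Proof of Theorem \ref{thmA}}

We prove a more precise statement, in which nothing is assumed about $Q' \cap M^\omega$.

\begin{thm}\label{theorem-general}
Let $Q \subset M$ be a von Neumann subalgebra with expectation that contains a diffuse von Neumann subalgebra $A \subset M_1$ with expectation. Then $Q' \cap M = Q' \cap M_1$, and there is a projection $z \in \cZ(Q' \cap M_1)$ such that
\begin{itemize}
\item $Qz \subset z M_1 z$,
\item $(Q' \cap M_1) z^\perp$ is atomic, and
\item $z$ is central in $Q' \cap M^\omega$ and $(Q' \cap M^\omega) z^\perp = (Q' \cap M_1) z^\perp$.
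\end{itemize}
\end{thm}

\begin{proof}
Put $C = Q' \cap M$ and $P = Q' \cap M^\omega$, so that $\rE_\omega(P) = C \subset P$. By Proposition \ref{proposition-commutant}, we have $C \subset A' \cap M \subset M_1$. Hence $C$ commutes with $\rE(y)$, and so with $y_0$, for every $y \in Q$. It follows that
$$I = \{c \in C : y_0 c = 0 \text{ for all } y \in Q\}$$
is a $\sigma$-weakly closed two-sided ideal of $C$. Write $I = Cz$ for a projection $z \in \cZ(C)$. Then $yz = \rE(y) z \in z M_1 z$ for all $y \in Q$, which is the first assertion.

Let $f \in \cZ(C)$ be the unit of the diffuse part of $C$. By \eqref{equation-takesaki}, the subalgebra $Cf \subset f M_1 f$ is with expectation. It commutes with $Qf$, so $Qf \subset M_1$ by Proposition \ref{proposition-commutant}. Thus $y_0 f = yf - \rE(yf) = 0$ for all $y \in Q$. This means that $f \leq z$, which is the second assertion.

Let $x \in P$ and put $v = x - \rE_\omega(x) \in P$. For all $y \in Q$, Lemma \ref{lemma-central} gives $y_0 v = 0$, hence $y_0 \rE_\omega(vv^*) = 0$. So $\rE_\omega(vv^*) \in I$ and $\rE_\omega(z^\perp v v^* z^\perp) = 0$. Therefore $z^\perp v = 0$, that is, $z^\perp x = z^\perp \rE_\omega(x)$. We have shown that $z^\perp P = C z^\perp$. In particular $z^\perp P z = 0$, so $z$ is central in $P$, and the third assertion follows.
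\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Apply Theorem \ref{theorem-general} with $A = Q \cap M_1$. The direct summand $(Q' \cap M^\omega) z^\perp$ of the diffuse algebra $Q' \cap M^\omega$ is atomic, so it is zero. Hence $z = 1$ and $Q \subset M_1$.
\end{proof}

\begin{rem}
Theorem \ref{theorem-general} also recovers the refinement \cite[Theorem 4.3]{HU15}. Assume in addition that $Q$ has separable predual, and let $e$ be the unit of the diffuse part of $Q' \cap M^\omega$. By \cite[Theorem 2.3]{HR14}, which is used for the same purpose in \cite{HU15}, we have $e \in \cZ(Q' \cap M)$ and $(Q' \cap M^\omega) e^\perp = (Q' \cap M) e^\perp$. Theorem \ref{theorem-general} adds that $Q' \cap M = Q' \cap M_1$ and $e \leq z$, so that $Qe \subset e M_1 e$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{corB}]
Let $\rE_Q : M \to Q$ be a faithful normal conditional expectation. Since $Q$ is injective, $\rE_Q$ extends to a unital completely positive map $\Psi : \B(\cH) \to Q$. This map is the identity on $Q$, so it is $Q$-bimodular. By Proposition \ref{proposition-criterion}, $\rE_Q(y_0^* y_0) = 0$ for all $y \in Q$. Hence $y = \rE(y) \in M_1$ for all $y \in Q$.
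\end{proof}

\end{document}
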